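# Dimensionally continued gravitational collapse in odd dimensions: clouds without symmetry and a critical mass for cosmic censorship

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimensionally continued Lovelock gravity in odd dimensions, a homogeneous ball of dust is known to collapse to a black hole. We remove both homogeneity and spherical symmetry, in every odd dimension $\mathcal D\ge3$. Any cloud released from rest, with a static exterior of mass $M>0$, has an explicit development that forms a black hole and has no visible singularity. We also find exact moving clouds with vorticity, an arbitrary star-shaped surface and two free functions of all the spatial coordinates, and give a pointwise condition on their initial data which hides every singularity. For spherical clouds without shell crossing we determine when the singularity can be seen from infinity. Weak cosmic censorship holds for all initially infalling clouds of this kind and of mass $M$ if and only if $M\ge2^{(\mathcal D-1)/2}-1$.

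## I. Introduction

The Lovelock action [1] has many free coefficients. Bañados, Teitelboim and Zanelli [2] fixed them in terms of Newton's constant and an anti-de Sitter radius $l$, which in odd dimensions gives a Chern-Simons theory. Ilha, Kleber and Lemos [3] showed that its black holes form from homogeneous balls of dust, as in the Oppenheimer-Snyder model [4] and its three-dimensional version [5].

Later work has mostly kept spherical symmetry. Inhomogeneous dust produces locally naked singularities in Gauss-Bonnet and general Lovelock gravity [6,7], and a general local criterion was recently given in [8]. For the theory of [2], the inhomogeneous spherical solution was studied by Gutti [9] for $\mathcal D=3$ and by Avilés, Díaz, Quinzacara and Salgado [10] for $\mathcal D=5$. Globally naked examples are known for null dust [11], but Refs. [7,8,10] leave the visibility of the dust singularity from infinity open.

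Beyond spherical symmetry there are the irrotational Szekeres-type solutions of five-dimensional Gauss-Bonnet gravity [12], whose free functions depend on one coordinate. Their Einstein counterparts match to a static exterior [13]. Nonsymmetric dust solutions are also known for $\mathcal D=3$ [14,15], where they include our metric (4.1). For $\mathcal D\ge5$ we know of no earlier exact collapse with free functions of all the spatial coordinates.

In this work we obtain three results, each valid in all odd dimensions.

1. The black hole formation found in [3] extends to every cloud released from rest whose exterior is the static solution with $M>0$, with no symmetry (Theorem 2).
2. There are exact moving clouds with two free functions of $\mathcal D-1$ variables. An explicit inequality on their data guarantees a black hole, and its strict violation on the surface gives a globally naked singularity (Theorems 1, 3 and 4).
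3. For spherical clouds without shell crossing we find a necessary and sufficient condition for global visibility, an optimal bound on the spread of collapse times, and a critical mass (Theorems 5 and 6).

We borrow two tools from geometry: the Gauss-equation treatment of Lovelock tensors (see, e.g., [16]) and the parametrization of a degenerate hypersurface by its normal [17]. Null directions of the curvature are also familiar in Chern-Simons dynamics [18].

Section II presents the field equations and a uniqueness lemma. Sections III and IV give the exterior and interior solutions, which are joined in Section V. Section VI treats black hole formation, Section VII treats naked singularities, and Section VIII concludes. We set $l=1$ and absorb Newton's constant in the density.

## II. The Lovelock theory

Let $\mathcal D=2n+1$, take the torsion to vanish, and define

$$F^{ab}{}_{cd}=R^{ab}{}_{cd}+\delta^a_c\delta^b_d-\delta^a_d\delta^b_c .\tag{2.1}$$

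For dust of density $\rho$ and unit velocity $u$, the field equations of [2,3] are

$$\mathcal E^a{}_b\equiv-\frac{1}{2^n(2n)!}\,\delta^{a\,c_1\cdots c_{2n}}_{b\,d_1\cdots d_{2n}}F^{d_1d_2}{}_{c_1c_2}\cdots F^{d_{2n-1}d_{2n}}{}_{c_{2n-1}c_{2n}}=\rho\,u^au_b .\tag{2.2}$$

Suppose that a metric admits a unit timelike field $u$ with

$$F_{abcd}\,u^d=0 .\tag{2.3}$$

In an orthonormal frame with $e_0=u$, only the spatial components of $F$ survive. They use up all $2n$ spatial values in both rows of the Kronecker symbol, so only $\mathcal E^0{}_0$ can be nonzero. Hence (2.3) implies (2.2), with

$$\rho=\operatorname{Pf}F\equiv\frac{1}{2^n(2n)!}\,\delta^{i_1\cdots i_{2n}}_{j_1\cdots j_{2n}}F^{j_1j_2}{}_{i_1i_2}\cdots F^{j_{2n-1}j_{2n}}{}_{i_{2n-1}i_{2n}} .\tag{2.4}$$

Since $\rho=-\mathcal E^a{}_a$, a divergence of $\rho$ is a scalar curvature singularity.

We now show that the field equations propagate (2.3). In any orthonormal frame put $E_{ij}=F_{0i0j}$ and $C_{ijk}=F_{0ijk}$. In a spatial component of $\mathcal E$ the index $0$ occurs once in each row, either on the same factor $F$ or on two different factors. Therefore

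$$\mathcal E_{ij}=\mathcal P(E)_{ij}+\mathcal Q(C,C)_{ij},\tag{2.5}$$

where $\mathcal P$ is linear and $\mathcal Q$ is quadratic, with coefficients polynomial in $F_{ijkl}$. We call $e_0$ *nondegenerate* if $\mathcal P$ is invertible on symmetric matrices.

For example, if $F_{ijkl}=k_ik_j(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$ with all $k_i>0$, then

$$\mathcal P(E)_{ij}\propto\frac{k_1\cdots k_{2n}}{k_ik_j}\,\big(s\,k_i\delta_{ij}-E_{ij}\big),\qquad s=\sum_m\frac{E_{mm}}{k_m}.\tag{2.6}$$

If this vanishes, then $s=2ns$, so $s=0$ and $E=0$. This case is thus nondegenerate.

Take any smooth dust solution with $\rho>0$ and $e_0=u$ nondegenerate, and transport the frame parallelly along the geodesic flow. Equation (2.5) gives $E=-\mathcal P^{-1}\mathcal Q(C,C)$. Because this is quadratic in $C$, both $E$ and $\nabla E$ are bounded by a constant times $|C|$ on compact sets. The Bianchi identity $\nabla_0F_{0ijk}=\nabla_jF_{0i0k}-\nabla_kF_{0i0j}$ reads

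$$\dot C_{ijk}=\nabla_jE_{ik}-\nabla_kE_{ij}+(\text{terms bilinear in }\nabla u\text{ and }C).\tag{2.7}$$

So $|\dot C|\le\text{const}\,|C|$. By Gronwall's inequality, $C$ and $E$ remain zero if $C$ vanishes initially.

Now consider a solution obeying (2.3) with $\rho>0$, for which $u$ and the normal to the initial slice are nondegenerate. Let a second smooth solution have the same induced metric, extrinsic curvature, $\rho$ and $u$ on that slice. The Gauss-Codazzi equations, together with (2.5) for the normal, give it the same $F$ there. It therefore obeys (2.3) as long as its velocity is nondegenerate.

Under (2.3) the Jacobi equation along the flow is that of anti-de Sitter space, so the metric in comoving proper-time coordinates is fixed by the data. The two solutions thus agree on an initial time interval. At its end the second solution inherits nondegeneracy from the first, and the argument continues. This proves:

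**Lemma.** *Under these hypotheses, the two solutions coincide along the flow lines for as long as both are smooth.*

## III. Exterior vacuum solutions

The static black hole of mass $M>0$ is [2]

$$ds_+^2=-(R^2-R_H^2)\,dt_+^2+\frac{dR^2}{R^2-R_H^2}+R^2d\omega^2,\qquad R_H^2=(M+1)^{1/n}-1,\tag{3.1}$$

with $\omega\in S^{2n-1}$. We shall view it as a hypersurface in $AdS_{\mathcal D+1}$, the quadric

$$\langle X,X\rangle=-w^2-T^2+|x|^2+z^2=-1,\qquad X=(w,T,x,z),\quad x\in\mathbb R^{2n}.$$

Write $X=N^{-1}(\cos t,\sin t,y)$, where $y=(\xi,\zeta)\in\mathbb R^{2n}\times\mathbb R$ lies in the unit ball and $N=\sqrt{1-|y|^2}$. The ambient metric is

$$d\bar s^2=N^{-2}\left(-dt^2+|dy|^2+dN^2\right).\tag{3.2}$$

Consider the shrinking cylinder

$$\xi=c\cos t\;\omega,\qquad |t|<\frac\pi2,\qquad c=\frac{R_H}{\sqrt{1+R_H^2}} .\tag{3.3}$$

On it $R\equiv|x|=cw$ and $z^2-T^2=R^2/R_H^2-1$. The induced metric is $-dT^2+dz^2-dR^2/R_H^2+R^2d\omega^2$. For $z>|T|$, the substitution $T/z=\tanh(R_Ht_+)$ turns this into (3.1).

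The cylinder is thus the Kruskal extension of (3.1). Its static region is $\zeta>|\sin t|$, its future horizon is $\zeta=\sin t$, and $R\to0$ as $t\to\pi/2$. Infinity, denoted $\mathcal I$, is at $N=0$, $\zeta>0$.

In (3.2), $|dy|^2+dN^2$ is the round metric of a unit sphere on which $\arcsin\zeta$ is a latitude. Hence

$$\mathcal U=t-\arcsin\zeta\tag{3.4}$$

never decreases along a future-directed causal curve of the ambient space. The same then holds on any timelike hypersurface immersed in it. On $\mathcal I$ we have $\zeta=\sqrt{1-c^2\cos^2t}>\sin t$, so $\mathcal U<0$ there.

## IV. Interior matter solutions

### A. Clouds released from rest

Let $h$ be any Riemannian metric in $2n$ dimensions, and set

$$ds^2=-d\tau^2+\cos^2\tau\;h .\tag{4.1}$$

For a warped product with scale factor $a(\tau)$ one has $F_{0ijk}=0$ and $F_{0i0j}\propto\ddot a+a$. Thus (2.3) holds. The spatial frame components of $F$ are $F[h]/\cos^2\tau$, where $F[h]$ is (2.1) computed from $h$. Therefore (4.1) solves (2.2), with

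$$\rho=\frac{\rho_0}{\cos^{2n}\tau},\qquad\rho_0=\operatorname{Pf}F[h].\tag{4.2}$$

The second equation is the Hamiltonian constraint for dust at rest on a slice of zero extrinsic curvature. So (4.1) evolves *every* time-symmetric dust data set.

### B. Moving clouds

Let $\mathbb S$ be the closed hemisphere $|q|=1$, $q_\zeta\le0$, in $\mathbb R^{2n+1}$. Take two smooth functions $\phi,\psi$ on $\mathbb S$, extend them homogeneously with degree one, and put

$$\phi_t=\phi\cos t+\psi\sin t .$$

From now on $\nabla\phi$ and $\nabla\psi$ are Euclidean gradients, with last components $\phi_\zeta$ and $\psi_\zeta$. The Hessians annihilate $q$. Their restrictions to $q^\perp$ are denoted $H_\phi$, $H_\psi$ and $H_t=H_\phi\cos t+H_\psi\sin t$. We assume that, on $\mathbb S$,

$$H_\phi>0,\qquad|\nabla\phi_t|<1\quad\text{for all }t.\tag{4.3}$$

The interior metric, in comoving coordinates $(t,q)$, is obtained by inserting

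$$y=\nabla\phi_t(q)\tag{4.4}$$

in (3.2). At each time the cloud is the convex cap with support function $\phi_t$.

To verify the field equations, define

$$Y_0=(1,0,\nabla\phi),\qquad Y_1=(0,1,\nabla\psi),\qquad\nu=(\phi,\psi,q),$$

so that $NX=Y_0\cos t+Y_1\sin t$. By (4.3) the plane $P_q$ spanned by $Y_0$ and $Y_1$ is negative definite. Each line of constant $q$ is therefore a timelike geodesic, and we call its unit tangent $u$.

For $v\perp q$ we have $\partial_v(NX)=(0,0,H_tv)$, so $X$ is an immersion while $H_t>0$. Euler's relation $q\cdot\nabla\phi_t=\phi_t$ shows that $\nu$ is normal to it. Its squared norm is $L^2=1-\phi^2-\psi^2$, which is positive by (4.3).

The normal does not depend on $t$, and $\partial_v\nu=(v\cdot\nabla\phi,\,v\cdot\nabla\psi,\,v)$ is orthogonal to $P_q$. The second fundamental form $\Pi=\langle d\nu,dX\rangle/L$ is then

$$\Pi(u,\cdot)=0,\qquad\Pi(v,v')=\frac{v\cdot H_tv'}{NL}.\tag{4.5}$$

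The Gauss equation gives $F_{abcd}=\Pi_{ac}\Pi_{bd}-\Pi_{ad}\Pi_{bc}$. Thus (2.3) holds and **the field equations are satisfied**. By (2.4), $\rho$ is the product of the $2n$ nonzero principal curvatures.

To compute it, let $e_i$ be an orthonormal basis of $q^\perp$. Let $G$ be the Gram matrix of the projections of $(0,0,e_i)$ orthogonal to $P_q$. The metric orthogonal to $u$ is $N^{-2}H_tGH_t$. The Gram determinant of $Y_0,Y_1$ is

$$\Gamma=(1-|\nabla\phi|^2)(1-|\nabla\psi|^2)-(\nabla\phi\cdot\nabla\psi)^2>0,$$

and that of $Y_0,Y_1,(0,0,e_i)$ is $\Gamma\det G$. Subtracting the $e_i$ components replaces $Y_0,Y_1$ by $(1,0,\phi q)$ and $(0,1,\psi q)$, which shows that $\Gamma\det G=L^2$. Hence

$$\rho=\frac{\Gamma\,N^{2n}}{L^{2n+2}\,\det H_t}>0 .\tag{4.6}$$

The density of the particle $q$ diverges at the time $t_*(q)\in(0,\pi)$ given by

$$\cot t_*(q)=\lambda(q)\equiv\text{largest eigenvalue of }-H_\phi^{-1}H_\psi .\tag{4.7}$$

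The interior is the region $0\le t<t_*(q)$. There $\Pi$ is positive definite on every spacelike hyperplane. By (2.6) and the Lemma, (4.4) is the only smooth evolution of its data inside the cloud.

The flow in general has vorticity. With an orthonormal basis $f_0,f_1$ of $P_q$, write $X=f_0\cos\tau+f_1\sin\tau$. Then $u^\flat=-d\tau+\langle f_1,df_0\rangle$. Only the parts of $df_0,df_1$ orthogonal to $P_q$ contribute to $du^\flat$, so

$$du^\flat(v,v')=\pm\Gamma^{-1/2}\,v\cdot(H_\psi GH_\phi-H_\phi GH_\psi)\,v'.\tag{4.8}$$

The matrix $G$ involves only first derivatives of $\phi$ and $\psi$. So (4.8) is nonzero for generic $H_\psi$ wherever $GH_\phi$ is not a multiple of the identity.

As a check, write $q=(q_\xi,q_\zeta)$ and take

$$\psi=0,\qquad\phi=\zeta_0q_\zeta+s,\qquad s=\sqrt{c^2|q_\xi|^2+b^2q_\zeta^2},\qquad b^2=c^2\Big(1-\frac{\zeta_0^2}{1-c^2}\Big),$$

with $0\le\zeta_0<\sqrt{1-c^2}$. At $t=0$ one finds $\Gamma=N^2$, $Ns=bL$ and $\det H_\phi=c^{4n}b^2/s^{2n+2}$. So $\rho=(b/c^2)^{2n}$ is constant. The boundary has radius $R_0=c/\sqrt{1-c^2-\zeta_0^2}$, and $\rho R_0^{2n}=M+1$. These are the homogeneous balls of [3], with their mass formula.

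### C. Spherical clouds

Take $ds^2=-d\tau^2+B^2dr^2+R^2d\omega^2$ in comoving coordinates. Dots and primes denote $\partial_\tau$ and $\partial_r$. Put $\mu=1+R^2+\dot R^2-R'^2/B^2$.

The $\tau\tau$, $\tau r$ and $rr$ components of $\mathcal E$ share the factor $(\mu/R^2)^{n-1}$. Where $\rho>0$, the last two therefore give $\partial_\tau(R'/B)=0$ and $\ddot R+R=0$, and these imply (2.3). As in [9,10], the solution is

$$R=A(r)\sin\big(\tau_s(r)-\tau\big),\qquad B=\frac{R'}{W},\qquad W^2=1+A^2-\mu(r),\qquad\rho=\frac{(\mu^n)'}{(R^{2n})'} .\tag{4.9}$$

We call such a cloud, $0\le r\le r_\Sigma$, *regular* if it has a smooth center, $\rho>0$, $W>0$, $0<\tau_s<\pi$, and no shell crossing. The last condition means $R'>0$ for $0\le\tau<\tau_s(r)$. At the center $A(0)=\mu(0)=0$. Letting $\tau\to\tau_s$ in $R'>0$ shows that $\tau_s'\ge0$. The density diverges at $\tau=\tau_s(r)$.

## V. Junction conditions

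We require the induced metric and the extrinsic curvature to be continuous across the interface $\Sigma$ [19]. The metric is then $C^1$ and piecewise smooth in Gaussian coordinates. Since $F$ has at most a bounded jump, (2.2) holds with no surface layer.

**Clouds released from rest.** We assume that, outside a compact set, $h$ is the end

$$h=d\sigma^2+R_H^2\cosh^2\sigma\,d\omega^2,\qquad\sigma>\sigma_0\ge0,$$

of a static slice of (3.1). Inside, the topology is arbitrary and $h$ is any $C^1$, piecewise smooth metric with $\rho_0\ge0$. On the end, the map

$$X=\Big(\sqrt{1+R_H^2}\cos\tau\cosh\sigma,\ \sin\tau,\ R_H\cos\tau\cosh\sigma\;\omega,\ \cos\tau\sinh\sigma\Big)\tag{5.1}$$

is an isometry of (4.1) into the cylinder (3.3). The two metrics overlap, and we join them at any $\sigma=\sigma_1>\sigma_0$.

**Spherical clouds.** We set $\mu(r_\Sigma)=1+R_H^2$. The surface then obeys $\dot R^2+R^2-R_H^2=W^2$ and $\ddot R=-R$, so it follows a radial geodesic of (3.1) with energy $W(r_\Sigma)$. On both sides $K_{\tau\tau}=0$ and the angular part of $K$ is $RW\,d\omega^2$. Since $(\mu^n)'>0$, the function $\mu$ increases from $0$ to $1+R_H^2$.

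**Moving clouds.** Here the whole junction reduces to a Dirichlet condition,

$$\phi=c,\qquad\psi=0\qquad\text{on the equator }q=(\omega,0).\tag{5.2}$$

Indeed, (5.2) gives $y=(c\cos t\;\omega,\ \zeta_\Sigma)$ on the equator, where $\zeta_\Sigma=\phi_\zeta\cos t+\psi_\zeta\sin t$. So $\Sigma$ lies on the cylinder and the induced metrics agree. Along the equator $H_t$ restricts to $c\cos t$ times the identity, so $t_*\le\pi/2$ there. We take as exterior the region $0\le t<\pi/2$, $\zeta>\zeta_\Sigma(t,\omega)$, attached along the regular part $t<t_*$ of $\Sigma$.

On $\Sigma$ we have $\nu=(c,0,\omega,0)$, which is also the normal of the cylinder $|x|=cw$. The two hypersurfaces are therefore tangent.

They also lie on opposite sides of $\Sigma$. To see this, fix $t$ and consider the linear form $V\mapsto V\cdot H_t^{-1}e_\zeta$, where $e_\zeta$ is the unit vector along $\zeta$. It vanishes on the tangents $H_tv$, $v\perp e_\zeta$, of $\Sigma$. It equals $-1$ on $-H_te_\zeta$, which points into the cloud, and is positive on $e_\zeta$, which points into the exterior.

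The outward unit normal $m$ of $\Sigma$ is thus the same ambient vector on both sides. Hence $K_{\alpha\beta}=-\langle m,\partial_\alpha\partial_\beta X\rangle$ is continuous.

It remains to show that the shape of the surface is free. A smooth surface $R=R_0(\omega)>R_H$ at $t=0$ is a graph $\zeta=a(\omega)$ on the cylinder, with $0<a<\sqrt{1-c^2}$. Extend $a$ smoothly to the disk $|\xi|\le c$ without enlarging its range. Choose a smooth convex $k(\zeta)\ge0$ that vanishes for $\zeta\ge\min a$ and has $k(0)>c^2$. Put

$$f=|\xi|^2+\epsilon\,\big(\zeta-a(\xi)\big)^2+k(\zeta).$$

On $|\xi|\le c$, $|\zeta|\le1$, the Hessian of $f$ has $\xi\xi$ block $2+O(\epsilon)$, mixed entries $O(\epsilon)$, and $f_{\zeta\zeta}\ge2\epsilon$. It is positive definite for small $\epsilon$. The cap $\{f=c^2,\ \zeta\le a(\xi)\}$ is then strictly convex. It lies in $|\xi|\le c$, $0<\zeta\le\max a$, and so inside the unit ball.

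Its boundary is the given graph, where the normal is $(\omega,0)$. Elsewhere $f_\zeta<0$. Its Gauss map is an injective local diffeomorphism taking the boundary onto the equator, hence a diffeomorphism onto $\mathbb S$. Its support function $\phi$ satisfies (4.3) and (5.2), together with any $\psi$ that vanishes on the equator and is small in $C^1$. We have proved:

**Theorem 1.** *For every odd $\mathcal D\ge3$ and $M>0$, each pair $(\phi,\psi)$ obeying (4.3) and (5.2) gives an exact dust cloud with regular initial data and positive density (4.6). It joins the static exterior (3.1) with no surface layer. Every smooth initial surface $R=R_0(\omega)>R_H$ occurs.*

## VI. Black hole formation

Consider first a cloud released from rest. On $\Sigma$, Eq. (5.1) gives

$$\tan t=\frac{\tan\tau}{\sqrt{1+R_H^2}\,\cosh\sigma_1}.\tag{6.1}$$

Use this formula to extend $t$ to the interior. The result is continuous and increases along every future-directed causal curve.

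Every event $p$ has $t(p)<\pi/2$. Its causal past therefore meets the interior within a compact set on which $\tau<\pi/2$. It meets the exterior within $R\ge c\cos t(p)>0$. So no singularity lies in the past of $p$.

The interface crosses $T=z$ at $\tan\tau=\sinh\sigma_1$. A causal curve that leaves the interior after this time does so with $\mathcal U\ge0$, and cannot reach $\mathcal I$. Exterior events with $\mathcal U<0$ reach $\mathcal I$ along outgoing radial rays. This proves:

**Theorem 2.** *Every time-symmetric dust data set that agrees outside a compact set with a static slice of (3.1), $M>0$, has a development, given by (4.1) and (3.3), which forms a black hole of mass $M$. All the dust becomes singular at proper time $\pi/2$. No singularity is visible from any event, inside or outside the horizon.*

By the Lemma, this evolution is unique where $h$ is smooth, $\rho_0>0$ and the initial normal is nondegenerate, because $\mathcal P$ only changes by a factor with time. This includes all $C^2$-small deformations of the metric inside a homogeneous ball.

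We turn to the moving clouds. Define, from the initial data alone,

$$\kappa(q)=\psi_\zeta+\max(\lambda,0)\,\phi_\zeta .\tag{6.2}$$

Let $\mathcal U_*(q)$ be the value of $\mathcal U$ where the particle $q$ becomes singular. If $\lambda\le0$, then $t_*\ge\pi/2$, so $\mathcal U_*>0$. In this case also $\kappa=\psi_\zeta<1$, by (4.3). If $\lambda>0$, then $t_*<\pi/2$ and

$$\sin t_*-\zeta(t_*,q)=\sin t_*\,(1-\psi_\zeta-\lambda\phi_\zeta).$$

In both cases

$$\operatorname{sign}\mathcal U_*(q)=\operatorname{sign}\big(1-\kappa(q)\big).\tag{6.3}$$

Suppose $\kappa<1$ on all of $\mathbb S$. The whole spacetime is isometrically immersed in $AdS_{\mathcal D+1}$, so by Section III the past of $\mathcal I$ lies in $\{\mathcal U<0\}$.

Apart from the initial slice and $\mathcal I$, the spacetime has three edges, and $\mathcal U>0$ on each of them:

- On the singular set $t=t_*(q)$, this is (6.3).
- On the continuation of $\Sigma$ beyond $t_*$, it holds because $\mathcal U$ does not decrease along the timelike lines of constant $q$.
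- On the exterior singularity $t=\pi/2$, it holds because $\zeta<1$.

In particular, the set $\{0\le t\le t_*(q),\ \mathcal U\le0\}$ is compact and avoids $t=t_*$, so density and curvature are bounded on it.

Finally, an outgoing radial ray in the exterior never meets the timelike surface line at the same $\omega$. So every exterior event with $\mathcal U<0$ can signal to $\mathcal I$. We conclude:

**Theorem 3.** *If $\kappa<1$ on $\mathbb S$, the cloud of Theorem 1 forms a black hole of mass $M$. Outside the cloud the event horizon is $R=R_H$, and $\mathcal I$ is complete to the future. The curvature is bounded in the past of $\mathcal I$, and all singularities are hidden.*

For $\psi=0$ one has $\kappa=0$, and $\kappa$ depends continuously on $(\phi,\psi)$ in the $C^2$ norm. Black hole formation in [3] is therefore stable under all $C^2$-small changes of these two functions that respect (5.2), including those that produce vorticity.

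## VII. Naked singularities

For homogeneous balls, a positive mass excludes naked singularities [3]. This is no longer true for the clouds above.

### A. Clouds without symmetry

Suppose $\kappa>1$ at a point of the equator. By (6.3), that surface particle becomes singular inside the static region. The outgoing radial rays that it emits as $t\to t_*$ reach $\mathcal I$ at bounded $t_+$, while the density at emission diverges.

Such data are easy to find. Take any $\phi$ constructed in Section V, so that $\phi_\zeta=a>0$ on the equator. On $\mathbb S$ put $\psi=-\beta\epsilon^2\chi(q_\zeta/\epsilon)$, where $\chi$ is smooth, has compact support, and $\chi(s)=s^2/2$ near $0$. On the equator $\psi=0$, $\nabla\psi=0$ and $H_\psi=-\beta\,e_\zeta\otimes e_\zeta$, so

$$\kappa=\beta\,\phi_\zeta\;e_\zeta\cdot H_\phi^{-1}e_\zeta .$$

Choose $\beta$ so that $\kappa>1$. Since $|\nabla\psi|=O(\beta\epsilon)$, condition (4.3) holds for small $\epsilon$. Thus:

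**Theorem 4.** *If $\kappa>1$ somewhere on the surface of the cloud, a curvature singularity is visible from $\mathcal I$. For every $M>0$ this holds on a nonempty $C^2$-open set of the data of Theorem 1.*

These singularities are caustics, of the same kind as shell crossings. We now exclude shell crossing and study the focusing singularity at $R=0$.

### B. Spherical clouds

Take a regular cloud (4.9) and put $\theta=\tau_s(r)-\tau$. Outgoing radial rays obey $d\tau/dr=R'/W$, that is,

$$\theta'=\tau_s'-\frac{A'\sin\theta+A\,\tau_s'\cos\theta}{W}.\tag{7.1}$$

This equation is smooth for all $0\le r\le r_\Sigma$ and all real $\theta$, with a bounded right side. Each solution therefore extends to the whole interval. Let $\theta_0(r)$ be the solution with $\theta_0(0)=0$.

Write $A_\Sigma=A(r_\Sigma)$. Then $W>0$ gives $A_\Sigma>R_H$. The surface enters the horizon at $\theta_H=\arcsin(R_H/A_\Sigma)$, and an event on it can signal to $\mathcal I$ exactly when $\theta>\theta_H$. We claim that the singularity is visible from $\mathcal I$ if and only if

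$$\theta_0(r_\Sigma)>\theta_H .\tag{7.2}$$

Assume (7.2), and let $r_1$ be the last zero of $\theta_0$. For $r>r_1$ the curve $\tau=\tau_s-\theta_0$ is a null ray in the regular region. It starts at the singularity and escapes.

Conversely, assign to each interior event the value $\Theta$ taken at $r_\Sigma$ by the solution of (7.1) through it. This function is constant along outgoing rays and has $\partial_\tau\Theta<0$. It is thus nonincreasing along all future-directed causal curves, radial or not. If such a curve joins the singular point of the shell $r_0$ to $\mathcal I$, the solution $\tilde\theta$ with $\tilde\theta(r_0)=0$ must have $\tilde\theta(r_\Sigma)>\theta_H$.

At $\theta=0$ the right side of (7.1) is $\tau_s'(W-A)/W$. This is nonnegative where $\mu\le1$ and nonpositive where $\mu\ge1$. If $\mu(r_0)\ge1$, then $\tilde\theta\le0$ for $r\ge r_0$, a contradiction. So $\mu(r_0)<1$, and then $\theta_0(r_0)\ge0=\tilde\theta(r_0)$. Solutions do not cross, so (7.2) follows.

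We next turn (7.2) into a bound that does not involve the profiles. Let $W_0=\sqrt{1+A^2}$, so that $W_0\ge W$. Along the escaping ray $R'>0$, and hence $\theta_0'\le\tau_s'-R'/W_0$. Put $Z=(A+W_0)\tan(\theta_0/2)$. Using $(A+W_0)'=A'(A+W_0)/W_0$ and $W_0^2-A^2=1$, the terms in $A'$ cancel and we obtain

$$Z'\le\frac{\tau_s'}{2W_0}\,(1+Z^2),\tag{7.3}$$

with equality when $\mu=0$. Integrating from $r_1$ gives

$$2\arctan Z(r_\Sigma)\le\int_0^{r_\Sigma}\frac{\tau_s'\,dr}{W_0}\le\Delta\tau,\qquad\Delta\tau\equiv\tau_s(r_\Sigma)-\tau_s(0).$$

Since $\tan(\theta_H/2)=R_H/\big(A_\Sigma+\sqrt{A_\Sigma^2-R_H^2}\big)$, visibility requires

$$\Delta\tau>\delta\equiv2\arctan\left(R_H\,\frac{A_\Sigma+\sqrt{A_\Sigma^2+1}}{A_\Sigma+\sqrt{A_\Sigma^2-R_H^2}}\right).\tag{7.4}$$

To see that this is optimal, fix $R_H$, $A_\Sigma>R_H$ and $\Delta\tau\in(\delta,\pi)$. Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. With $r_\Sigma=A_\Sigma$ and $0<\tau_0<\pi-\Delta\tau$, take

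$$A=r,\qquad\tau_s=\tau_0+\Delta\tau\;\eta\Big(\epsilon\ln\frac r\epsilon\Big),\qquad\mu_j=(1+R_H^2)\left[\frac1j\Big(\frac r{r_\Sigma}\Big)^2+\Big(1-\frac1j\Big)\Big(\frac r{r_\Sigma}\Big)^{2j}\right].\tag{7.5}$$

Then $R'=\sin\theta+\epsilon\,\Delta\tau\,\eta'\cos\theta$. For small $\epsilon$ this is positive on $0<\theta\le\tau_0+\Delta\tau$. Also $\mu_j\le(1+R_H^2)r^2/r_\Sigma^2$, so $W^2\ge\min(1,A_\Sigma^2-R_H^2)$. These clouds are regular for every integer $j\ge1$.

As $j\to\infty$, $1/W\to1/W_0$ boundedly on $[0,r_\Sigma)$. By Gronwall's inequality, $\theta_0$ converges uniformly to the solution of (7.1) with $\mu=0$. For that solution (7.3) is an equality. Since $\tau_s'$ is supported in $r\le\epsilon$,

$$2\arctan Z(r_\Sigma)\ge\frac{\Delta\tau}{\sqrt{1+\epsilon^2}}>\delta$$

for small $\epsilon$. So (7.2) holds for large $j$. We have proved:

**Theorem 5.** *The singularity of a regular spherical cloud with $M>0$ is visible from $\mathcal I$ if and only if (7.2) holds. It is hidden whenever $\Delta\tau\le\delta$. For every $\Delta\tau\in(\delta,\pi)$ there is a regular cloud with the same $M$ and $A_\Sigma$ whose singularity is visible.*

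Now $\delta>2\arctan R_H$, and $\delta\to2\arctan R_H$ as $A_\Sigma\to\infty$. With $l$ restored, the best condition for censorship that involves only $\Delta\tau$ and the mass is therefore

$$\Delta\tau\le2l\arctan\frac{R_H}{l}=2l\arccos\left[(M+1)^{-1/(\mathcal D-1)}\right].\tag{7.6}$$

Finally, consider clouds that are initially infalling, $\dot R(0,r)\le0$. This is the class studied in [10]. It has $\tau_s\le\pi/2$, and so $\Delta\tau<\pi/2$. If $R_H\ge1$, then (7.6) always holds.

If $R_H<1$, take $A_\Sigma$ so large that $\delta<\pi/2$. Choosing $\delta<\Delta\tau<\pi/2$ and $\tau_0<\pi/2-\Delta\tau$ in (7.5) gives an infalling cloud with a visible singularity.

That cloud has no trapped sphere initially, because $1+R^2-\mu_j>0$ at $\tau=0$. For $r\le\epsilon$ this follows from $\mu_j<1$. For $r\ge\epsilon$ it follows from the bound on $\mu_j$, since there $R=r\sin\tau_s(r_\Sigma)$ with $\theta_H<\tau_s(r_\Sigma)<\pi/2$. Hence:

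**Theorem 6.** *Let $M>0$. The singularity of every regular, initially infalling spherical cloud of mass $M$ is hidden from $\mathcal I$ if and only if $R_H\ge l$, that is,*

$$M\ge2^{(\mathcal D-1)/2}-1 .\tag{7.7}$$

## VIII. Conclusions

In odd-dimensional dimensionally continued gravity, black hole formation from dust needs neither homogeneity nor symmetry. It occurs for all clouds released from rest with a static exterior of positive mass, and for all the moving clouds of Theorem 1 with $\kappa<1$. For infalling spherical clouds without shell crossing there are two thresholds. A horizon exists for $M>0$, but it is guaranteed to cover the singularity only when its radius reaches the anti-de Sitter radius.

The results have three limitations. As in [3], the torsion is zero and the exterior is chosen to be static, so our uniqueness statement concerns only the region filled with dust. The moving clouds form an infinite-dimensional family, but they are not the general solution. Without spherical symmetry, we have not decided visibility when $\max\kappa\ge1$ but $\kappa\le1$ on the whole surface.
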